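# Instantons and chiral differential operators on quiver flag zero loci

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this paper is to put an instanton differential on the cohomology of the sheaves studied in [GIII], and to show that this differential is acyclic.

Let $X$ be a smooth complex projective variety and $E$ a vector bundle on it. By [GIII], Theorem 5.9, the obstruction to the existence of a sheaf $\mathcal D$ of chiral differential operators on $\Lambda E$ is $c(\Theta_X)-c(E)$. When $\mathcal D$ exists, $H=H^\cdot(X;\mathcal D)$ is a vertex superalgebra, the perturbative chiral algebra of a $(0,2)$ sigma model [W]. Rational curves of anticanonical degree $r$ are expected to contribute a differential of degree $1-r$ on $H$.

For $E=0$, Tan and Yagi [TY], [Y] argued on physical grounds that the unit of $H$ becomes exact if $X$ is Fano and contains a rational curve with trivial normal bundle. This would explain the vanishing of the Witten genus predicted by Höhn and Stolz [S]. Such a curve has $r=2$, so the argument does not apply to Fano varieties of index greater than $2$.

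We consider zero loci $X$ of sections of tautological bundles on quiver flag varieties, and assume that the anomaly cancels in the given presentation, see (1.1.1). This class contains the complete intersections of dimension $\geq2$ with $ch_2=0$, and several series of subvarieties of Grassmannians of unbounded index. The main result (Theorem 5.7) is the construction of an odd operator $d$ of degree $1-r$ on $H$, and of a class $\theta\in H^{r-1}(X;\mathcal D)$, such that
$$d(a_{(n)}b)=(da)_{(n)}b+(-1)^{p(a)}a_{(n)}db,\qquad d^2=0,\qquad d\theta=\mathbf 1.\tag{0.1}$$
Thus the corrected chiral algebra is zero.

In Section 6 we prove acyclicity after a twist by a line bundle. For $E=0$ and the twist by $K_X^{1/2}$ the differential preserves the conformal weight. Hence every coefficient of the elliptic genus is the Euler characteristic of an acyclic complex. Numerical vanishing theorems of this kind go back to Landweber and Stong ([HBJ], p. 87); see [Wi] for complete intersections in homogeneous spaces.

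The use of lattice vertex operators to produce instanton corrections comes from the work of Borisov [B] and Malikov–Schechtman [MS] on toric varieties. For full flag varieties the algebra $H$ was computed in [AM]. The difficulty in our case is that the gauge group is not abelian. We define $d$ on the anti-invariant part of an abelian theory, following the pattern of [ES], [M] and [BCK]. This part is not a subalgebra, and the Leibniz rule requires a second description of $d$, as a Bockstein operator.

We do not settle the case of an arbitrary Fano variety with $ch_2=0$. For $E=0$ our differential has the bidegree predicted in [Y], but it is defined algebraically and we make no comparison with a path integral.

## § 1. BRST complex

**1.1.** The ground field is $\mathbb C$. Let $G'$ be a product of general linear groups and $V'$ a representation of it. Let $U'\subset V'$ be an invariant open subset which is a principal $G'$-bundle over a smooth projective variety $Y'$. Let $W$ be a representation of $G'$ of dimension $N$, and let $1\leq k<N$. Set
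$$G=G'\times GL_k,\qquad V=V'\oplus Hom(\mathbb C^k,W).$$
We write the points of $V$ as $(v';x_1,\ldots,x_k)$ with $x_i\in W$. Let $U\subset V$ be the set where $v'\in U'$ and the $x_i$ are linearly independent. Then $Y=U/G$ is a Grassmann bundle over $Y'$. Every quiver flag variety of positive dimension arises in this way, cf. [C], [K].

Let $F$ and $E$ be representations of $G$; the associated bundles are denoted by the same letters. Let $f:V\to F$ be an equivariant polynomial map which defines a transversal section over $Y$, with nonempty zero locus $X$. We assume that
$$tr_V(a^2)=tr_{\mathfrak g}(a^2)+tr_F(a^2)+tr_E(a^2)\qquad(a\in\mathfrak g).\tag{1.1.1}$$

For a bundle on $Y$, let $\deg$ denote its degree on a line in a fiber of $Y\to Y'$. Set
$$r=N-\deg F,\qquad e=\deg E,\qquad m=(r+e)/2.\tag{1.1.2}$$
By adjunction, $r$ is the degree of the natural extension of $K_X^{-1}$ to $Y$. *We assume throughout that $r>0$.* For $E=0$ and $k\geq2$ this follows from (1.1.1), see (3.2.2).

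**1.2. Examples.** Let $Y=Gr(k,N)$ and $E=0$. For $k=1$ and $F=\oplus\,\mathcal O(d_j)$, condition (1.1.1) reads $N=\sum d_j^2$. If $\dim X\geq2$, it is equivalent to $ch_2(X)=0$.

For any $k$, let $F=F_1\oplus F_2$, where each $F_i$ is one of $\mathcal O(1)$, $\Lambda^2S^*$, $Sym^2S^*$, and $S$ is the tautological bundle. Put $n_i=0$, $k-2$, $k+2$ respectively. Then (1.1.1) reads $N=2k+n_1+n_2$. We get, among others, the linear sections of codimension two of $Gr(k,2k)$, with $r=2k-2$. We also get the varieties of $(k-1)$-planes on an intersection of two quadrics in $\mathbb P^{4k+3}$, with $r=2k+2$.

**1.3.** Let $\mathcal C$ be the sheaf of vertex superalgebras on $V$ generated by the following pairs of free fields, of conformal weights $0$ and $1$:

- the even coordinates $x$ on $V$ and the vector fields $\tau$, of degree $0$;
- odd fields $\xi\in F^*$ and $\xi^*\in F$, of degrees $-1$ and $1$;
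- odd fields $\phi\in E$ and $\phi^*\in E^*$, of degree $0$ and fermionic charges $1$ and $-1$;
- the ghosts $c\in\mathfrak g^*$ and $b\in\mathfrak g$, of degrees $1$ and $-1$.

We write $a(z)=\sum a_{(n)}z^{-n-1}$, and $\partial$ for the translation operator. Let $J'_a$ $(a\in\mathfrak g)$ be the currents of the first three systems and $J''_a$ those of the ghosts. Set
$$Q=\sum_a c^a_{(-1)}\bigl(J'_a+\tfrac12J''_a\bigr)+\sum_j f^j\xi_j^*,\qquad D=Q_{(0)},\qquad J_a=Db_a=J'_a+J''_a.$$
This is the usual BRST complex, cf. [DG]. Condition (1.1.1) says that the currents $J_a$ have level $0$, and it implies $DQ=0$ and $D^2=0$. Since $b_{a(n)}Q=\delta_{n,0}J_a$ for $n\geq0$, we have
$$J_{a(n)}Q=[D,b_{a(n)}]Q=0\qquad(n\geq0).\tag{1.3.1}$$

**1.4.** Let $K\subset G$ be a reductive subgroup and $\chi$ a character of $G$. A section of $\mathcal C\otimes\chi^{-1}$ is called *$K$-basic* if it is $K$-invariant and is killed by $b_{a(0)}$ for all $a\in\mathfrak k$. The basic sections form a complex with the differential
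$$D_\chi=D-\chi(c)_{(-1)}.$$
For trivial $\chi$ it is a differential graded vertex superalgebra.

Let $\mathcal C^\flat\subset\mathcal C$ be the subalgebra obtained by omitting the generators $b_a$ with $a$ in the center of $\mathfrak g$. It is the commutant of all the fields $\chi(c)(z)$, so it is stable under $D$. Its basic part acts on all the twisted complexes, compatibly with the differentials.

Let $L_\chi$ be the line bundle on $Y$ whose sections are the functions of weight $\chi$ on $U$. We put $t=\deg L_\chi$.

**1.5. Lemma.** *The complex of $G$-basic sections, regarded as a complex of sheaves on $Y$, has only one cohomology sheaf $\mathcal D_\chi$. It lies in degree $0$ and is supported on $X$. For trivial $\chi$ it is a sheaf $\mathcal D$ of chiral differential operators on $\Lambda E$. In general it has a filtration with $gr\,\mathcal D_\chi=L_\chi\otimes gr\,\mathcal D$.*

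*Proof.* Filter $\mathcal C$ by the number of fields $\tau,\xi^*,\phi^*,b$. This filtration is finite in each conformal weight and is preserved by $D_\chi$. We have $gr\,\mathcal C=\mathcal O(J_\infty T^*\mathcal M)$, where $\mathcal M$ is the supermanifold with coordinates $x,\xi,\phi,c$. The differential $D$ becomes the natural lift of the homological vector field on $\mathcal M$.

Over a small open set $Y_0\subset Y$ we have $U=Y_0\times G$. Multiplication by the function $\chi$ on $G$ reduces the computation to trivial $\chi$. The supermanifold $\mathcal M$ splits as the product of $\Pi TG$, the Koszul complex of $f$ on $Y_0$, and the odd space with coordinates $\phi$.

The first factor contributes the basic de Rham complex of $J_\infty G$, tensored with the Koszul complex of the momenta along $G$. The kernel of $J_\infty G\to G$ is prounipotent, so the cohomology is $\mathbb C$.

The second factor is acyclic outside $X$. Near $X$, include the $f^j$ in a system of étale coordinates. The differential takes $\partial^n\xi^j$ to $\partial^nf^j$, and the derivatives of the momentum of $f^j$ to $\pm\partial^n\xi_j^*$.

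The cohomology is therefore the algebra of functions on the jets of the cotangent bundle of the supervariety $(X,\Lambda E)$, placed in degree $0$, and the spectral sequence degenerates. By the Poincaré–Birkhoff–Witt theorem ([GII], 9.18, and [GIII], 7.4), $\mathcal D$ is the envelope of its vertex superalgebroid. $\triangle$

We set $H=H^\cdot(X;\mathcal D)$ and $H_\chi=H^\cdot(X;\mathcal D_\chi)$.

## § 2. Coefficients in $D$-modules

**2.1.** Let $\mathbf D_K(V)$ be the bounded $K$-equivariant derived category of $D_V$-modules. By [BL] it is the derived category of bounded *Harish-Chandra complexes*. Such a complex is a complex $(M,d_M)$ of weakly equivariant $D_V$-modules, together with anticommuting $D_V$-linear operators $\iota_a$ of degree $-1$, depending linearly and equivariantly on $a\in\mathfrak k$. One requires $[d_M,\iota_a]$ to be the difference between the derivative of the $K$-action and the action of $a$ as a vector field.

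The objects that we need are regular holonomic, so morphisms between them can be computed topologically. For an open subset $O\subset V$ we denote by $\mathcal O_O$ the derived direct image of its structure sheaf.

**2.2.** The zero modes of $x$ and $\tau$ generate $D_V$. Let $\mathcal F$ be the Fock space of all the other modes. For a Harish-Chandra complex $M$, the space $\mathcal C(M)=M\otimes\mathcal F$ is a module over $\mathcal C(V)$. It carries the differential $d_M+D$, the diagonal action of $K$, and the contractions $\iota_a+b_{a(0)}$.

Let $\mathbf H_K(M)$ be the cohomology of its basic part. We define $\mathbf H_K^\chi(M)$ and $\mathbf H_K^\flat(M)$ in the same way. *All linear constructions below apply to the three versions*, and the superscript is usually omitted.

If $M$ is acyclic then $\mathbf H_K(M)=0$. Indeed, setting the $\mathfrak k$-components of $c_{(-1)}$ equal to zero identifies the kernel of the contractions with $M\otimes\mathcal F_0$, where $\mathcal F_0$ is the kernel of the $b_{a(0)}$. The filtration by the degree in $\mathcal F_0$ is finite in each total degree, and the graded differential is $d_M$. So $\mathbf H_K$ is a cohomological functor on $\mathbf D_K(V)$.

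**2.3.** We shall use three properties of this functor.

(a) $\mathbf H_K(\mathcal O_O)$ is the hypercohomology of the basic complex on $[O/K]$, since $\mathcal C$ is localized by inverting zero modes of functions. It is a vertex superalgebra, and $\mathbf H^\flat_K(\mathcal O_O)$ acts on $\mathbf H^\chi_K(\mathcal O_O)$. By Lemma 1.5, $\mathbf H_G^\chi(\mathcal O_U)=H_\chi$.

(b) Let $p:[V/K]\to[V/G]$ be the projection. Then $\mathbf H_K(M)=\mathbf H_G(p_*M)$. Indeed, $p_*M$ is the $K$-basic part of $\Omega^\cdot(G)\otimes M$. Evaluation at $1\in G$ identifies the two basic complexes.

(c) The ring $H^\cdot(BK)$ acts on $\mathbf H_K(M)$. This action commutes with vertex operators and with $\partial$, because it comes from morphisms of complexes over a point.

**2.4.** From now on $K=G'\times T$, where $T\subset GL_k$ is the diagonal torus. The Weyl group $S_k$ acts on $p_*\mathcal O_V$. The fiber of $p$ has the cohomology of a flag variety. Therefore the invariant summand is $\mathcal O_V$, and the anti-invariant summand is $\mathcal O_V[-\nu]$, where $\nu=k(k-1)$. The latter is generated by
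$$\omega=\prod_{i<j}(h_i-h_j)\in H^\nu(BT),$$
where $h_1,\ldots,h_k$ is the standard base of $H^2(BT)$. So for every $G$-invariant open set $O$,
$$\mathbf H_K(\mathcal O_O)^{S_k}=\mathbf H_G(\mathcal O_O),\qquad\omega:\ \mathbf H_G(\mathcal O_O)\xrightarrow{\ \sim\ }\mathbf H_K(\mathcal O_O)^{sgn}.\tag{2.4.1}$$

## § 3. Spectral flow

**3.1.** Let $\lambda$ be the cocharacter of $T$ for which the coordinates of $x_k$ have weight $1$ and the other coordinates of $V$ have weight $0$. Put $J=J_\lambda$. The modes $b_{\lambda(n)}$ preserve the $K$-basic complexes, and
$$[D_\chi,b_{\lambda(n)}]=J_{(n)}-t\,\delta_{n,0}.\tag{3.1.1}$$
Hence on cohomology $J_{(0)}$ acts as $t$ and the other modes of $J$ act as $0$. Following Li [L], put
$$\Delta(z)=z^{J_{(0)}}\exp\Bigl(-\sum_{n>0}\frac{J_{(n)}}n(-z)^{-n}\Bigr).$$

Let $\delta=R\Gamma_{\{0\}}\mathcal O_W$. This is the module of delta functions, placed in degree $N$. We have a triangle
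$$\delta\longrightarrow\mathcal O_W\xrightarrow{\ res\ }\mathcal O_{W\setminus0}\xrightarrow{\ \kappa\ }\delta[1].\tag{3.1.2}$$

**3.2. Lemma.** *Let $M$ be a Harish-Chandra complex in the variables $v',x_1,\ldots,x_{k-1}$. There is an even isomorphism $\sigma:\mathcal C(M\boxtimes\mathcal O_W)\to\mathcal C(M\boxtimes\delta)$, natural in $M$, such that*
$$a(z)\,\sigma=\sigma\,(\Delta(z)a)(z),\qquad\partial\sigma=\sigma(\partial+J_{(-1)}).\tag{3.2.1}$$
*It induces isomorphisms of the $K$-basic complexes. On cohomology it raises the degree by $r$, the fermionic charge by $-e$, and the conformal weight by $m+t$.*

Here $\partial$ acts on modules as the operator $L_{-1}$ of the free fields.

*Proof.* By [L], the operators $(\Delta(z)a)(z)$ define a new module structure. On a generator of $\lambda$-weight $n$ the change is multiplication by $z^n$.

For the pairs $(x,\tau)$ belonging to $x_k$, the new module is the one induced from delta functions. For an odd pair $(\zeta,\zeta^*)$, with $\zeta$ of conformal weight $0$ and $\lambda$-weight $n$, the new module is isomorphic to the old one. The vacuum goes to $\zeta\,\partial\zeta\cdots\partial^{n-1}\zeta$ if $n\geq0$, and to $\zeta^*\partial\zeta^*\cdots\partial^{-n-1}\zeta^*$ if $n<0$. In both cases this vector has conformal weight $n(n-1)/2$.

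The product of these identifications is $\sigma$. The second formula in (3.2.1) is checked on each pair.

The numbers $n$ add up to $\deg F$ for the $\xi$, to $-e$ for the $\phi$, and to $0$ for the $c$. This gives the degree and the fermionic charge. By (1.1.1) we have $\sum n^2=N$. So $\sigma$ is even, and $\sigma(\mathbf 1)$ has conformal weight
$$\sum n(n-1)/2=(N-\deg F+e)/2=m.\tag{3.2.2}$$
In general the weight is raised by $m+J_{(0)}$, and we apply (3.1.1).

By (1.3.1), $\Delta(z)$ fixes $Q$. It also fixes $\chi(c)$, as well as $b_a$ and $J_a$ for all $a$ commuting with $\lambda$. Hence $\sigma$ commutes with $D_\chi$, with the contractions, and with the action of the connected group $K$. $\triangle$

The last argument shows that $\sigma$ is also compatible with the action of $GL_{k-1}$. So conjugation by $S_k$ gives well defined operators $\sigma_i$, attached to the vectors $x_i$, with $\sigma_k=\sigma$. In the same way $\sigma_i\sigma_j$ is compatible with the connected group $GL_2$ acting on $x_i,x_j$. This group contains the transposition $(ij)$, so $\sigma_i\sigma_j=\sigma_j\sigma_i$.

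**3.3.** Let $U_T=U'\times(W\setminus0)^k$. Applying (3.1.2) to the $i$-th factor, we define operators
$$d_i=res_i\circ\sigma_i^{-1}\circ\kappa_i:\ \mathbf H_K(\mathcal O_{U_T})\longrightarrow\mathbf H_K(\mathcal O_{U_T}).\tag{3.3.1}$$
They are odd, have degree $1-r$, and are permuted by $S_k$. We have $d_i^2=0$ because $\kappa_i\circ res_i=0$. For $i\neq j$ the morphisms $\kappa_i$ and $\kappa_j$ anticommute, and $\sigma_i$ is natural in the other factors. Hence $d_id_j=-d_jd_i$.

**3.4. Lemma.** *There is an $S_k$-invariant odd class $\theta_T\in\mathbf H^\flat_K(\mathcal O_{U_T})$, of degree $r-1$ and conformal weight $m$, such that $d_i\theta_T=\mathbf 1$ for all $i$.*

*Proof.* Put $\delta_i=R\Gamma_{\{x_i=0\}}\mathcal O_V$, and consider the class
$$\sum_i\sigma_i(\mathbf 1)\in\mathbf H_K^\flat(\oplus_i\,\delta_i).$$
Its image in $\mathbf H_K^\flat(\mathcal O_V)$ is $S_k$-invariant, so it lies in $\mathbf H_G^\flat(\mathcal O_V)$ by (2.4.1). It has degree $r$, fermionic charge $-e$ and conformal weight $m$.

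A $G$-basic element of $\mathcal C(V)$ contains no undifferentiated ghost $c$. All the remaining generators of positive degree have conformal weight at least $1$. So do the generators of negative fermionic charge. Hence a nonzero $G$-basic element of degree $r$ and charge $-e$ has conformal weight at least
$$r+\max(e,0)>(r+e)/2=m.$$
The image of our class is therefore zero.

Consequently $\sum\sigma_i(\mathbf 1)$ is the boundary of a class with coefficients in $Cone(\oplus\,\delta_i\to\mathcal O_V)$. Write $\mathcal O_{W\setminus0}$ as the cone of $\delta\to\mathcal O_W$ and take its $k$-th external power. The former cone consists of the terms containing at most one factor $\delta$, so it maps to $\mathcal O_{U_T}$. The image of our lift satisfies $\kappa_i\theta_T=\sigma_i(\mathbf 1)$ for each $i$. It remains to average over $S_k$. $\triangle$

## § 4. Abelianization

**4.1. Lemma.** *Let $x:\mathbb C^k\to W$ have rank $j<k$. Let $\Phi_x$ be the variety of ordered decompositions of $\mathbb C^k$ into $k$ lines, none of which lies in $Ker\,x$. Then the sign representation of $S_k$ does not occur in $H^\cdot(\Phi_x;\mathbb C)$.*

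*Proof.* If $j=0$ then $\Phi_x$ is empty. For $j>0$ let $C_j\subset(\mathbb P^{j-1})^k$ be the open set of $k$-tuples of lines which span $\mathbb C^j$.

The sign part of $H^\cdot((\mathbb P^{j-1})^k)$ is $\Lambda^kH^\cdot(\mathbb P^{j-1})=0$. The complement of $C_j$ is stratified by bundles over Grassmannians with fibers $C_i$, $i<j$, and $S_k$ acts fiberwise. By induction, $H_c^\cdot(C_j)$ has no sign part. By Poincaré duality the same is true of $H^\cdot(C_j)$.

Taking images under $x$ gives a map $\Phi_x\to C_j$. It is a principal bundle for the connected group $\{g\in GL_k:\ xg=x\}$, whose action commutes with $S_k$. The Leray spectral sequence finishes the proof. $\triangle$

**4.2.** Consider the anti-invariant summand of $p_*\mathcal O_{U_T}$. The map $[U_T/K]\to[V/G]$ is smooth. Over the stratum where $v'\in U'$ and $x$ has rank $j$, it is a locally trivial fibration with fiber $\Phi_x$. By base change and Lemma 4.1, the $!$-restriction of our summand to this stratum vanishes for $j<k$. So the summand is the direct image of its restriction to $U$, that is,
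$$(p_*\mathcal O_{U_T})^{sgn}\cong\mathcal O_U[-\nu].\tag{4.2.1}$$
Applying $\mathbf H_G$, we obtain a chiral analogue of the theorem of [ES] and [M].

**4.3. Theorem.** *For every $v\in H_\chi$ there is a unique anti-invariant class $v^\#\in\mathbf H^\chi_K(\mathcal O_{U_T})$ whose restriction to $U$ is $\omega v$. Every anti-invariant class has this form.*

By adjunction, the map $v\mapsto v^\#$ is induced by a morphism
$$\#:\ \mathcal O_U\longrightarrow\mathcal O_{U_T}[\nu]\tag{4.3.1}$$
in $\mathbf D_K(V)$. Its composition with $\mathcal O_V\to\mathcal O_U$ is $\omega$ times the restriction morphism. Indeed, both are anti-invariant and they agree over $U$, so (4.2.1) applies.

**4.4.** The operator $\sum d_i$ commutes with $S_k$. We define the *instanton differential* $d$ on $H_\chi$ by
$$(dv)^\#=\frac1k\sum_{i=1}^kd_i(v^\#).\tag{4.4.1}$$
It is odd, has degree $1-r$, and lowers the conformal weight by $m+t$. By 3.3, $d^2=0$.

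Let $\theta\in\mathbf H_G^\flat(\mathcal O_U)$ be the restriction of $\theta_T$; its image in $H$ is denoted by the same letter. We have $\theta^\#=\omega\theta_T$ and $\mathbf 1^\#=\omega\mathbf 1$, and the $d_i$ commute with $\omega$. So Lemma 3.4 gives
$$d\theta=\mathbf 1.\tag{4.4.2}$$

## § 5. Leibniz rule

**5.1.** Let $U_1\subset V$ be the open set where $v'\in U'$ and $x_1,\ldots,x_{k-1}$ are linearly independent. It contains the smooth closed subsets $Z=U_1\setminus U$ and $Z_0=\{x_k=0\}$. Let $\delta_Z$ and $\delta_{Z_0}$ be the local cohomology complexes of $\mathcal O_{U_1}$ along them, and let $\kappa_Z:\mathcal O_U\to\delta_Z[1]$ be the connecting morphism.

Over $U_1$, consider the morphism $\kappa_k\circ\#:\mathcal O_U\to\delta_{Z_0}[\nu+1]$. By the remark following (4.3.1), it vanishes on $\mathcal O_{U_1}$. So it equals $\mu\circ\kappa_Z$ for some $\mu:\delta_Z\to\delta_{Z_0}[\nu]$. Define an operator on $\mathbf H_K(\mathcal O_U)$ by
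$$d'=res\circ\sigma^{-1}\circ\mu\circ\kappa_Z.\tag{5.1.1}$$
For $v\in H_\chi$, the class $d'v$ is the restriction of $d_k(v^\#)$ to $U$. By (4.4.1),
$$\omega\cdot dv=\text{the anti-invariant component of }d'v.\tag{5.1.2}$$

We shall show that $d'$ is a derivation. For this we need global equations of $Z$.

**5.2. A change of frame.** Choose a base of $W$. Let $\Gamma=GL(W)$, with diagonal torus $T_W$. Write the matrix $(x_1,\ldots,x_k)$ in block form
$$\begin{pmatrix}A&u\\B&u'\end{pmatrix},$$
where $A$ is square of size $k-1$. Let $O\subset U_1$ be the set where $A$ is invertible, and consider
$$\pi:\Gamma\times O\longrightarrow U_1,\qquad(g;v',x)\mapsto(v',gx).$$
The group $\tilde K=K\times T_W$ acts on $\Gamma\times O$ as follows. The factor $G'$ acts on $g$ and $v'$, the factor $T$ acts on $x$, and $s\in T_W$ acts by $(g,x)\mapsto(gs^{-1},sx)$.

The map $(\Gamma\times O)/T_W\to U_1$ is a locally trivial fibration. Its fiber is homotopy equivalent to the product of the flag varieties of $\mathbb C^{k-1}$ and $\mathbb C^{N-k+1}$. The cohomology of the fiber is generated by $H^2(BT_W)$. Hence $\mathcal O_{U_1}$ is a direct summand of the direct image of the structure sheaf.

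We compute this direct image by the de Rham complex along $\Gamma$. In other words, we tensor $\mathcal C$ with $\Omega^\cdot(\Gamma)$, regarded as a commutative vertex superalgebra with $\partial=0$. After the substitution $\pi$, the differential takes the form
$$d_\Gamma+\tilde Q_{(0)},\qquad\tilde Q\in\Omega^\cdot(\Gamma)\otimes\mathcal C(V).\tag{5.2.1}$$
Here $\tilde Q$ is the sum of the transform of $Q$ and of the $\mathfrak{gl}(W)$-current of the form $g^{-1}dg$. The square of (5.2.1) vanishes on any $\mathcal C(V)$-module, by $DQ=0$ and the Maurer–Cartan equation.

We denote the resulting functor on $\mathbf D_{\tilde K}(\Gamma\times O)$ by $\mathbf H_{\tilde K}$. The pull-back
$$\pi^*:\mathbf H_K(\mathcal O_U)\longrightarrow\mathbf H_{\tilde K}(\pi^*\mathcal O_U)\tag{5.2.2}$$
is multiplicative, and it is injective by the above splitting.

Now replace $u'$ by $y=u'-BA^{-1}u$. This substitution lifts to $\mathcal C(O)$. The lift is the exponential of the zero mode of the vector field $-\sum_j(BA^{-1}u)_j\,\partial/\partial u'_j$; this zero mode is locally nilpotent. The lift fixes the currents of $T\times T_W$, because the vector field is invariant and has divergence zero.

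In the new coordinates $\Gamma\times O=\tilde Z\times\mathbb C^{N-k+1}$, where $\tilde Z=\pi^{-1}(Z)$ is given by $y=0$. The preimage of $Z_0$ is given by $y=u=0$. Put $\mathcal N=R\Gamma_{\{u=0\}}\mathcal O_{\tilde Z}$. By Kashiwara's equivalence, $\pi^*\mu$ comes from a morphism
$$\mu:\mathcal O_{\tilde Z}\longrightarrow\mathcal N[\nu]\quad\text{in }\mathbf D_{\tilde K}(\tilde Z).\tag{5.2.3}$$

**5.3. Bosonization.** We recall a construction of [FMS]. Consider the vertex superalgebra of the lattice with orthogonal base $\varepsilon_\pm$, where $(\varepsilon_\pm,\varepsilon_\pm)=\pm1$. Let $\Pi_j$ be the sum of the Fock spaces with momenta in $j\varepsilon_++\mathbb Z(\varepsilon_++\varepsilon_-)$. Put $y=e^{\varepsilon_++\varepsilon_-}$ and $\eta=e^{\varepsilon_+}$.

Then $\Pi_0$ is the algebra of chiral differential operators on the punctured $y$-line. The complex
$$\Pi=\bigl(\Pi_0\xrightarrow{\eta_{(0)}}\Pi_1\xrightarrow{\eta_{(0)}}\Pi_2\longrightarrow\cdots\bigr)$$
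is a differential graded vertex superalgebra, and it resolves the algebra of chiral differential operators on the whole line. Its subcomplex $\Pi_{\geq1}$ resolves the module induced from delta functions, placed in degree $1$.

The current which counts the degree in $y$ is $-\varepsilon_-$. It commutes with $\eta$. The corresponding spectral flow is the shift of momenta by $-\varepsilon_-$, and it takes $\Pi_j$ onto $\Pi_{j+1}$.

**5.4.** Let $M$ be a Harish-Chandra complex on $\tilde Z$. In the complex computing $\mathbf H_{\tilde K}(M\boxtimes\mathcal O)$, replace the free fields of each coordinate $y_i$ by a copy of $\Pi$, and add $\sum\eta_{i(0)}$ to the differential. We call the result $P(M)$. The $\eta_{i(0)}$ commute with the action of $\mathcal C(O)$, so this is again a complex.

Let $I^n(M)\subset P(M)$ be the part lying in $\Pi_{\geq n}$ for *every* $i$. For $M=\mathcal O_{\tilde Z}$ we write $P$ and $I^n$, and $I=I^1$. Thus $P$ is a differential graded vertex superalgebra, and $I/I^2$ is an ideal of square zero in $P/I^2$. The complex $P(M)$ is a $P$-module with a translation operator.

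We regard the basic parts of these complexes as complexes of sheaves on $Y'$, and denote their hypercohomology by $\mathbf H$. As in 2.2, it depends only on the class of $M$ in the derived category.

For a nonempty set $S$ of indices $i$, let $P_S$ be the quotient of $P$ in which $\Pi$ is replaced by $\Pi_0$ for all $i\in S$. By 5.3, the algebra of sections of $\Omega^\cdot(\Gamma)\otimes\mathcal C$ over $\{y_i\neq0,\ i\in S\}$ maps quasi-isomorphically to $P_S$. There is no problem of convergence here, since each element has bounded degree in the $\Pi$'s and the rest of the differential preserves this degree.

On the other hand, the Čech complex formed by the $P_S$ resolves $P/I$. Indeed, a summand $\otimes_i\Pi_{j_i}$ occurs in $P_S$ exactly when $S\subset\{i:\ j_i=0\}$. These sets $S$ form a simplex, which is empty exactly for the summands of $I$.

All the maps just used are homomorphisms of vertex superalgebras. They identify $\mathbf H(P/I)$ with the target of (5.2.2), compatibly with products. They also identify $I\to P\to P/I$ with the local cohomology triangle of $\tilde Z$, and likewise for any $M$.

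Finally, by 5.3 the operator $\sigma$ extends to an isomorphism of complexes $P\to I^1(\mathcal N)$. This extension takes $I$ onto $I^2(\mathcal N)$ and satisfies (3.2.1). Therefore (5.1.1) becomes
$$\pi^*d'=\gamma\,\beta\,\pi^*.\tag{5.4.1}$$
Here $\beta:\mathbf H(P/I)\to\mathbf H(I/I^2)$ is the Bockstein operator of $P/I^2$, and
$$\gamma=\sigma^{-1}\mu:\ \mathbf H(I/I^2)\longrightarrow\mathbf H(I^1(\mathcal N)/I^2(\mathcal N))\longrightarrow\mathbf H(P/I).$$

**5.5.** In the following formulas there are two cases. Either both factors of a product are untwisted and $t=0$, or the left factor lies in $\mathbf H^\flat$ and the right factor lies in $\mathbf H^\chi$.

Since $\beta$ is the connecting map of an extension of square zero,
$$\beta(a(z)v)=(\beta a)(z)v+(-1)^{p(a)}a(z)\beta v.\tag{5.5.1}$$
For an element $n$ of a module, the product $n(z)v$ is defined by skew-symmetry:
$$n(z)v=(-1)^{p(n)p(v)}e^{z\partial}v(-z)n.$$

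**5.6. Lemma.** *For $a,v\in\mathbf H(P/I)$ and $n\in\mathbf H(I/I^2)$ we have*
$$\gamma(a(z)n)=a(z)\gamma(n),\qquad\gamma(n(z)v)=(-z)^t\,\gamma(n)(z)v.$$

*Proof.* The morphism (5.2.3) has even degree and is represented by a zigzag of maps of Harish-Chandra complexes. These induce maps of $P$-modules commuting with $\partial$. So $\mu$ commutes with both products, and it remains to treat $\sigma$.

By (3.1.1), the cocycle $\Delta(z)a$ is cohomologous to $a$. This holds in the $\flat$-complex too, because that complex is preserved by $b_{\lambda(j)}$ for $j\geq0$. So (3.2.1) gives $a(z)\sigma=\sigma a(z)$ on cohomology, which is the first formula.

Next, skew-symmetry and (3.2.1) give
$$(\sigma a)(z)v=\sigma\,e^{z(\partial+J_{(-1)})}e^{-z\partial}\,a(z)\,\Delta(-z)v=\sigma\exp\Bigl(\sum_{j>0}\frac{J_{(-j)}}jz^j\Bigr)a(z)\,\Delta(-z)v.$$
By (3.1.1), on cohomology the right hand side equals $(-z)^t\sigma(a(z)v)$. This is the second formula. $\triangle$

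Combine (5.4.1), (5.5.1) and Lemma 5.6, and use the injectivity of $\pi^*$. We get
$$d'(a(z)v)=(-z)^t(d'a)(z)v+(-1)^{p(a)}a(z)d'v.$$
Let $a$ and $v$ be $S_k$-invariant, and take anti-invariant components. By (5.1.2), 2.3 (c) and (2.4.1),
$$d(a(z)v)=(-z)^t(da)(z)v+(-1)^{p(a)}a(z)dv.\tag{5.6.1}$$
Together with 4.4, the untwisted case of this formula proves

**5.7. Theorem.** *Let $X$ and $E$ be as in 1.1. The operator $d$ is an odd derivation of the vertex superalgebra $H^\cdot(X;\mathcal D)$. It has cohomological degree $1-r$ and conformal weight $-m$, and $d^2=0$. There is a class $\theta\in H^{r-1}(X;\mathcal D)$ of conformal weight $m$ such that $d\theta=\mathbf 1$. In particular, the cohomology of $d$ is zero.*

## § 6. Witten genus

**6.1.** Put $a=\theta$ in (5.6.1) and take the coefficient of $z^t$. By (4.4.2), on $H_\chi$ we get
$$d\,\theta_{(-t-1)}+\theta_{(-t-1)}\,d=(-1)^t.\tag{6.1.1}$$
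Let $\mathcal D_{\chi;n}$ denote the component of $\mathcal D_\chi$ of conformal weight $n$. Formula (6.1.1) implies

**6.2. Theorem.** *For every character $\chi$ the complex $(H_\chi,d)$ is acyclic. If $\deg L_\chi=-m$, then for all $i$ and $n$ we have an exact sequence*
$$\cdots\to H^{i+r-1}(X;\mathcal D_{\chi;n})\xrightarrow{d}H^i(X;\mathcal D_{\chi;n})\xrightarrow{d}H^{i-r+1}(X;\mathcal D_{\chi;n})\to\cdots$$

**6.3. Corollary.** *Let $E=0$.*

(a) *For every $\chi$ we have $H^i(X;\mathcal D_\chi)=0$ if $\dim X-r+1<i<r-1$.*

(b) *If $\deg L_\chi=-r/2$, then for each $n$ the polynomial $\sum_i\dim H^i(X;\mathcal D_{\chi;n})\,s^i$ is $1+s^{r-1}$ times a polynomial with nonnegative coefficients.*

(c) *The Witten genus of $X$ is zero.*

*Proof.* In the range (a), the incoming and outgoing differentials vanish for reasons of degree. Claim (b) follows from Theorem 6.2; the second factor records the ranks of $d$.

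By (3.2.2), the number $r=2m$ is even. Setting $s=-1$ in (b) and using Lemma 1.5, we find that the Euler characteristic of
$$L_\chi\otimes\bigotimes_{n\geq1}\bigl(S_{q^n}\Theta_X\otimes S_{q^n}\Omega_X^1\bigr)$$
vanishes whenever $\deg L_\chi=-m$. By Riemann–Roch, each coefficient of this series is a polynomial in $\chi$. The homomorphism $\chi\mapsto\deg L_\chi$ is onto $\mathbb Z$, so the characters of degree $-m$ are Zariski dense in the rational hyperplane of that degree. Hence the series vanishes on the whole hyperplane.

This hyperplane contains $K_X^{1/2}$. The value of the series at that point is the Witten genus divided by $\prod_{n\geq1}(1-q^n)^{2\dim X}$. $\triangle$
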